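\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Rc}{Ric^{(2)}}
\newcommand{\f}{\mathbf f}

\begin{document}

\title[Sharp estimates for holomorphic functions]{Sharp gradient and dimension estimates for holomorphic functions on complete Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local gradient estimate for holomorphic functions on Hermitian manifolds with second Ricci curvature bounded below. It gives the endpoint exponent left open by Miao--Wu--Yang. When the second Ricci curvature is nonnegative, we also determine the growth threshold for the Liouville property, which contains an iterated logarithm. Examples show that the exponent and the threshold are attained in every dimension $n\ge3$.

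We then extend the estimate to Wronskians. If the second Ricci curvature is nonnegative and the torsion has growth order less than one, the holomorphic functions of growth order at most $d$ form a space of dimension $O(d^n)$. On K\"ahler manifolds with nonnegative Ricci curvature, the leading constant we obtain is the Euclidean one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

On a complete K\"ahler manifold with nonnegative Ricci curvature, the estimate of Cheng--Yau \cite{ChengYau} shows that differentiation lowers the growth order of a holomorphic function by one. We study what replaces this fact in the presence of torsion. Throughout, $(M^n,g)$ is a connected complete noncompact Hermitian manifold of complex dimension $n$, and $r=d_g(p,\cdot)$ is the Riemannian distance from a base point $p$. We write $T$ for the torsion of the Chern connection and $\Rc_{i\bar j}=g^{k\bar l}R_{k\bar l i\bar j}$ for its second Ricci curvature. For a holomorphic function $f$ we put $|\nabla f|^2=g^{i\bar j}f_i\overline{f_j}$. The space of holomorphic functions with $|f|\le C(1+r)^d$ is denoted by $\cO_d(M,g)$, and $C_n$ stands for a constant depending only on $n$.

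Suppose that $\Rc\ge0$ and $|T|\le C(1+r)^\delta$ with $\delta\ge0$. Miao--Wu--Yang \cite[Theorem 1.1]{MWY} proved that every $f\in\cO_d(M,g)$ satisfies $|\nabla f|^2=O(r^\lambda)$ for all $\lambda>2d-1+\delta$. They asked whether $\lambda=2d-1+\delta$ is allowed, and pointed out that their method gives no local estimate. Our first result settles both points.

\begin{theorem}\label{local}
Let $K,\Lambda\ge0$. Suppose that $\Rc\ge-K$ and $d_g(q,\cdot)\,|T|\le\Lambda$ on a geodesic ball $B(q,R)$. Then every holomorphic map $f$ from $B(q,R)$ to the unit disk $\D$ satisfies
\[
\frac{|\nabla f|^2}{(1-|f|^2)^2}(q)\le C_n\Bigl(K+\frac{1+\Lambda}{R^2}\Bigr).
\]
\end{theorem}

\begin{corollary}\label{endpoint}
Suppose that $\Rc\ge0$ and $|T|\le C(1+r)^\delta$ for some $\delta\ge-1$. Then every $f\in\cO_d(M,g)$ satisfies $|\nabla f|^2\le C'(1+r)^{2d-1+\delta}$ on $M$.
\end{corollary}

The Liouville theorem of \cite{MWY} says that $f\in\cO_d(M,g)$ is constant if $d<\frac{1-\delta}2$, or if $d=0$ and $\delta=1$. For $\delta<1$, Theorem \ref{local} improves this to $|f|^2=o(r^{1-\delta})$. This is still not the true threshold, which is given by the next result.

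\begin{theorem}\label{LIL}
Suppose that $\Rc\ge0$ and $|T|\le\mu(r)$, where $\mu$ is positive, continuous and nondecreasing. Assume that
\[
\Phi(r)=\int_0^r\frac{dt}{\mu(t)}\longrightarrow\infty\quad\text{as }r\to\infty .
\]
Then every holomorphic function $f$ on $M$ satisfies
\begin{equation}\label{LILeq}
\sup_M|\nabla f|^2\le C_n\limsup_{r\to\infty}\frac{|f|^2}{\Phi(r)\log\log\Phi(r)} .
\end{equation}
In particular, $f$ is constant if $|f|^2=o(\Phi\log\log\Phi)$.
\end{theorem}

For $\mu=C(1+r)^\delta$, the condition for constancy reads
\[
|f|^2=o(r^{1-\delta}\log\log r)\ \ (0\le\delta<1),\qquad
|f|^2=o(\log r\cdot\log\log\log r)\ \ (\delta=1).
\]
Hence $\cO_d(M,g)=\C$ whenever $\delta\ge0$ and $2d-1+\delta\le0$. Bounded holomorphic functions are also constant under some superlinear torsion bounds, such as $|T|=O(r\log r)$. The following examples show that these statements cannot be improved.

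\begin{example}\label{sharp}
Let $n\ge3$. In each case below there is a complete Hermitian manifold $(M^n,g)$ with $\Rc\ge0$ carrying a nonconstant holomorphic function $w$ with the stated properties.
\begin{enumerate}
\item Given $\delta,d\ge0$ with $2d-1+\delta>0$, we have $|T|\le(1+r)^\delta$ and $w\in\cO_d(M,g)$, while $|\nabla w|^2\ge c(1+r)^{2d-1+\delta}$ along a divergent curve for some $c>0$.
\item Given $0\le\delta\le1$ and $\mu=(1+r)^\delta$, we have $|T|\le\mu(r)$ and $|w|^2=O(\Phi\log\log\Phi)$.
\item Given a positive continuous nondecreasing $\mu$ with $\int_0^\infty dt/\mu(t)<\infty$, we have $|T|\le\mu(r)$ and $|w|<1$.
\end{enumerate}
\end{example}

The examples in \cite{MWY} approach (1) up to an $\epsilon$ in the exponent when $0<\delta<1$ and $d$ is close to $1$, and give (3) for $\mu=C(1+r)^{1+\epsilon}$.

In the second part of the paper we estimate several functions at once. Let
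\[
\beta_1\le\beta_2\le\beta_3\le\cdots
\]
be the degrees of all monomials in $n$ variables. Thus $\beta_1=0$, the next $n$ terms equal $1$, and so on.

\begin{theorem}\label{sum}
Suppose that $\Rc\ge0$ and $|T|\le C(1+r)^\delta$ with $-1\le\delta<1$. If $f_j\in\cO_{d_j}(M,g)$, $1\le j\le N$, are linearly independent, then
\begin{equation}\label{sumeq}
d_1+\dots+d_N\ge\frac{1-\delta}2\,(\beta_1+\dots+\beta_N).
\end{equation}
\end{theorem}

\begin{corollary}\label{dim}
Under the same assumptions, put $\gamma=\frac2{1-\delta}$. Then
\[
\dim\cO_d(M,g)\le\binom{n+\lceil\frac{n+1}n\gamma d\rceil}{n}\quad(d\ge0),\qquad
\limsup_{d\to\infty}\frac{\dim\cO_d(M,g)}{d^n}\le\frac{\gamma^n}{n!}.
\]
\end{corollary}

For $0\le\delta<1$ and $n\ge3$, the pair $1,w$ from Example \ref{sharp}(2) shows that the factor $\frac{1-\delta}2$ is optimal. The restriction $\delta<1$ is necessary: for $\delta=1$, all powers of $w$ lie in $\cO_d(M,g)$ for every $d>0$.

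A K\"ahler manifold with nonnegative Ricci curvature satisfies the assumptions with $\delta=-1$. Then \eqref{sumeq} is an equality for the first $N$ monomials on $\C^n$, and the constant $1/n!$ is the Euclidean one. In this setting Liu \cite{Liu21} proved $\dim\cO_d\le Cd^n$ for $d\ge1$ under Euclidean volume growth. Wang \cite{Wang} recently obtained $\dim\cO_d\le C_n(1+d)^n$ with no volume assumption, using heat kernel bounds and volume comparison. Corollary \ref{dim} sharpens the constant in Wang's theorem and extends it to non-K\"ahler metrics. The exact bound $\dim\cO_d(M,g)\le\dim\cO_d(\C^n)$ is known under stronger curvature conditions. See Ni \cite{Ni}, Chen--Fu--Yin--Zhu \cite{CFYZ} and Liu \cite{Liu16} for K\"ahler metrics, and Li--Wu--Yang \cite{LWY} for Chern-flat metrics.

Theorem \ref{local} is proved by the classical cutoff argument of \cite{ChengYau,Yau}, combined with the Laplacian comparison of Chen--Yang \cite{ChenYang}. For Theorem \ref{LIL} we use a test function modelled on Petrovskii's barriers for the heat equation \cite{Pet}. The condition $\Phi(\infty)=\infty$ is of the kind familiar from the Omori--Yau principle \cite{PRS}. Theorem \ref{sum} rests on the osculating flag of $(f_1,\dots,f_N)$. The use of its curvature goes back to the theory of associated curves \cite{Ahlfors,CG}, and jets were combined with positivity of the tangent bundle by Ran--Clemens \cite{RC} for Fano manifolds. Determinants of spaces of holomorphic functions also appear, in a different way, in \cite{Liu21,Wang}. Our examples start from the metrics on $\C^2\times\C$ and $\C^2\times\D$ in \cite[Section 5]{MWY}. The new feature in (1) and (2) is a steep wall in the coefficient of $|dw|^2$.

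\subsection{Further discussion}

We do not claim that Corollary \ref{endpoint} is sharp for $-1<\delta<0$. Two further problems are not settled here. The first arises because our examples need a two-dimensional base.

\begin{question}
Are Corollary \ref{endpoint} and Theorem \ref{LIL} optimal when $n=2$?
\end{question}

\begin{question}
For K\"ahler metrics with nonnegative Ricci curvature, can Corollary \ref{dim} be improved to $\dim\cO_d(M,g)\le\binom{n+d}n$ for every integer $d\ge0$?
\end{question}

Section \ref{S2} collects the tools from Hermitian geometry. Theorems \ref{local} and \ref{LIL} are proved in Section \ref{S3}, and the dimension estimates in Section \ref{S4}. Example \ref{sharp} is constructed in Section \ref{S5}.

\section{Preliminaries on Hermitian geometry}\label{S2}

\subsection{The Bochner inequality}

Let $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ and $\Box=g^{i\bar j}\partial_i\partial_{\bar j}$. The Riemannian metric is normalized so that $|\partial r|^2=\frac12$. The norm $|T|$ is a fixed multiple of $|\partial\omega|$. We denote the Chern connection by $D$ and the holomorphic cotangent bundle by $T^*M$.

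If $\Rc\ge-K$ and $s$ is a local holomorphic section of $(T^*M)^{\otimes k}$, the Bochner formula gives $\Box|s|^2\ge|Ds|^2-kK|s|^2$. Since $|\partial|s|^2|\le|Ds||s|$, it follows that
\begin{equation}\label{bochner}
\Box\log|s|^2\ge-kK\qquad\text{where }s\ne0 .
\end{equation}
If $f$ is holomorphic with values in $\D$, taking $s=df$ yields the Chern--Lu inequality
\begin{equation}\label{CL}
\Box\log v\ge2v-K\quad\text{where }v>0,\qquad v=\frac{|\nabla f|^2}{(1-|f|^2)^2}.
\end{equation}

\subsection{Complex Laplacian comparison}

We say that a continuous function $\rho$ satisfies upper bounds on $\Box\rho$ and $|\partial\rho|$ at $x$ \emph{in the barrier sense} if there is a smooth function $\tilde\rho\ge\rho$ near $x$, with $\tilde\rho(x)=\rho(x)$, which satisfies these bounds at $x$. The next lemma is a localized form of \cite[Proposition 2]{ChenYang}.

\begin{lemma}\label{comp}
Let $x\neq p$. Suppose that $|T|\le A$ and $\Rc\ge-K$ along the second half of a minimizing geodesic from $p$ to $x$. Then, in the barrier sense at $x$,
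\[
\Box r\le C_n\bigl(r^{-1}+A+\sqrt K\bigr),\qquad|\partial r|^2\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
Let $y$ be the midpoint of the geodesic, and put $u=r(y)+d_g(y,\cdot)$. Then $u\ge r$ and $u(x)=r(x)$. Moreover, $u$ is smooth near each point of the geodesic after $y$, including $x$; this is Calabi's trick \cite{Calabi}. In a unitary frame, commuting covariant derivatives and using $\partial\partial\bar\partial u=0$ gives
\[
u_{,ij\bar j}=u_{,i\bar jj}+\Rc_{i\bar k}u_k,\qquad
|u_{,i\bar jj}-(\Box u)_i|\le C_n|T||\partial\bar\partial u| .
\]
Let $m(t)$ be the value of $\Box u$ on the geodesic at distance $t$ past $y$. Applying $\Box$ to $|\partial u|^2=\frac12$ and dropping $|u_{,ij}|^2$, we get
\[
0\ge|\partial\bar\partial u|^2+m'-\tfrac12K-C_nA|\partial\bar\partial u| .
\]
As $|\partial\bar\partial u|^2\ge m^2/n$, we have $2n\,m'\le c^2-m^2$ with $c=C_n(A+\sqrt K)$. Riccati comparison gives $m(t)\le c+2n/t$. Now take $t=r(x)/2$.
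\end{proof}

\subsection{A local Schwarz lemma}

\begin{lemma}\label{cutoff}
Let $\rho\ge0$ be continuous and proper on $M$. Suppose that $\Box\rho\le a$ and $|\partial\rho|^2\le aL$ in the barrier sense on $\{\rho<L\}$. Let $v\ge0$ be continuous on $\{\rho\le L\}$. Assume that $v$ is smooth with $\Box\log v\ge v-K$ wherever $\rho<L$ and $v>0$. Then
\[
(1-\rho/L)^2v\le K+4a/L\qquad\text{on }\{\rho\le L\}.
\]
\end{lemma}

\begin{proof}
Put $\phi=1-\rho/L$, and suppose that $\phi^2v$ has a positive maximum at $x$. Replacing $\rho$ by its barrier keeps a local maximum at $x$. At this point,
\[
0\ge\Box\log v+2\Box\log\phi\ge v-K-\frac{2a}{L\phi}-\frac{2a}{L\phi^2}.
\]
Multiply by $\phi^2$ and use $\phi\le1$.
\end{proof}

\begin{lemma}\label{ball}
Let $B(q,R)$ be as in Theorem \ref{local}. Let $v\ge0$ be continuous on $B(q,R)$, and smooth with $\Box\log v\ge v-K$ where $v>0$. Then
\[
v(q)\le C_n\bigl(K+(1+\Lambda)R^{-2}\bigr).
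\]
\end{lemma}

\begin{proof}
Let $\rho=d_g(q,\cdot)^2$. On the second half of a minimizing geodesic from $q$ to $x$ we have $|T|\le2\Lambda/d_g(q,x)$. Lemma \ref{comp} therefore gives $\Box\rho\le C_n(1+\Lambda+R\sqrt K)$ and $|\partial\rho|^2\le2\rho$ in the barrier sense. These bounds also hold at $q$, where $\rho$ is smooth and $\Box\rho=2n$. Apply Lemma \ref{cutoff} with $L=R^2/4$, and use $2\sqrt K/R\le K+R^{-2}$.
\end{proof}

\section{Gradient estimates and Liouville theorems}\label{S3}

\subsection{The local estimate}

\begin{proof}[Proof of Theorem \ref{local}]
Combine \eqref{CL} with Lemma \ref{ball}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{endpoint}]
It suffices to treat points $q$ with $r(q)\ge2$. Put $R=r(q)/2$. On $B(q,R)$ we have $|T|\le C_1R^\delta$ and $|f|<C_1R^d$, with $C_1$ independent of $q$. Apply Theorem \ref{local} to $f/(C_1R^d)$ with $K=0$ and $\Lambda=C_1R^{1+\delta}$. Since $\delta\ge-1$, this gives $|\nabla f|^2(q)\le C_2R^{2d-1+\delta}$.
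\end{proof}

\subsection{The iterated logarithm}

\begin{proof}[Proof of Theorem \ref{LIL}]
We may assume that $f$ is nonconstant and that the right side of \eqref{LILeq} is finite. Put $u=|\nabla f|^2$.

\smallskip\noindent\textbf{Step 1: An exhaustion function.}
Let $r_0=1/\mu(0)$ and $\tilde r=(r^2+r_0^2)^{1/2}$. By Lemma \ref{comp},
\[
\Box\tilde r\le C_n\bigl(r_0^{-1}+\mu(r)\bigr)\le2C_n\mu(\tilde r)
\]
in the barrier sense on $M$. The function $\Phi$ is increasing and concave, so it lies below its tangent lines. Hence the proper function $\rho=\Phi(\tilde r)/(2C_n)$ satisfies
\begin{equation}\label{rho}
\Box\rho\le1,\qquad|\partial\rho|\le C_1
\end{equation}
in the barrier sense, for some constant $C_1$. Since $\Phi(\tilde r)-\Phi(r)$ is bounded, it is enough to prove that $u\le b$ whenever
\begin{equation}\label{b}
b>\limsup_{\rho\to\infty}\frac{|f|^2}{\rho\log\log\rho}.
\end{equation}
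Fix such a $b$ and any $\eta>0$. Adding a constant to $\rho$ affects neither \eqref{rho} nor \eqref{b}. As $|f|=o(\rho)$, we may therefore assume that
\begin{equation}\label{eta}
\rho\ge1,\qquad C_1|f|\le\eta\sqrt b\,\rho\qquad\text{on }M .
\end{equation}

\smallskip\noindent\textbf{Step 2: The test function.}
For large $L$, let $M_L=2\sup_{\{\rho\le L\}}|f|$. Apply \eqref{CL} to $f/M_L$, and then Lemma \ref{cutoff} with $a=1$ and $K=0$. We obtain $u\le16M_L^2/L$ on $\{\rho\le L/2\}$. Thus $u=O(\log\log\rho)$. Now define
\[
x=\frac{|f|^2}{b\rho},\qquad G=2e^x-\log\rho .
\]
By \eqref{b} there is $\theta<1$ such that $e^x\le(\log\rho)^\theta$ outside a compact set. So $G\le-\frac12\log\rho$ near infinity, and $\sup_MG<\infty$. For each $\varepsilon>0$, the function $\log u+\varepsilon G$ tends to $-\infty$ at infinity. It attains its maximum at a point $q_\varepsilon$ where $u>0$.

\smallskip\noindent\textbf{Step 3: The estimate at the maximum point.}
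For fixed $f$, the function $G$ is decreasing in $\rho$. Replacing $\rho$ by its barrier therefore keeps a local maximum at $q_\varepsilon$. Since $\Box\log u\ge0$ by \eqref{bochner}, we have $\Box G(q_\varepsilon)\le0$. Consider the $(1,0)$-forms
\[
P=\frac{\partial f}{\sqrt{b\rho}},\qquad Q=\frac{f}{\sqrt{b\rho}}\,\frac{\partial\rho}\rho .
\]
Differentiating $x$ gives
\[
\Box x=|P-Q|^2+|Q|^2-\frac{x\,\Box\rho}\rho,\qquad|\partial x|^2=x|P-Q|^2 .
\]
By \eqref{rho}, at $q_\varepsilon$ we get
\[
0\ge\Box G\ge2e^x\Bigl((1+x)|P-Q|^2-\frac x\rho\Bigr)-\frac1\rho .
\]
Hence $(1+x)\rho|P-Q|^2\le x+\frac12$, and so $\sqrt\rho\,|P-Q|\le1$. Also $\sqrt\rho\,|Q|\le\eta$ by \eqref{eta}. Therefore $u(q_\varepsilon)=b\rho|P|^2\le b(1+\eta)^2$. For every $q\in M$ it follows that
\[
\log u(q)+\varepsilon G(q)\le\log\bigl(b(1+\eta)^2\bigr)+\varepsilon\sup_MG .
\]
Letting $\varepsilon\to0$ gives $u\le b(1+\eta)^2$. Since $\eta$ is arbitrary, $u\le b$.
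\end{proof}

\section{Holomorphic functions of polynomial growth}\label{S4}

\subsection{A local estimate for Wronskians}

Let $\f=(f_1,\dots,f_N)\colon M\to\C^N$ be holomorphic with linearly independent components, where $N\ge2$. The osculating space
\[
F_k(x)=\operatorname{span}\{\partial^\alpha\f(x):|\alpha|\le k\}\subset\C^N
\]
does not depend on the choice of local coordinates. With $F_{-1}=0$ and $N_{-1}=0$, put
\[
N_k=\max_{x\in M}\dim F_k(x),\qquad n_k=N_k-N_{k-1},\qquad m_k=\sum_{j=0}^kjn_j .
\]
By linear independence there is a smallest $l\ge1$ with $N_l=N$. Let $Z$ be the proper analytic subset where $\dim F_k<N_k$ for some $k\le l$. On $M\setminus Z$, the $F_k$ form a flag of holomorphic subbundles of the trivial bundle $\C^N$. We give these bundles and their quotients the induced metrics, and use Hilbert--Schmidt norms for linear maps. Clearly $n_j\le\binom{n+j-1}j$ and $\sum_{j\le l}n_j=N$. Hence
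\begin{equation}\label{count}
m_l\ge\beta_1+\dots+\beta_N .
\end{equation}

In local coordinates, regard the $j$-th derivative as a linear map $\partial^j\f\colon(T^{1,0}M)^{\otimes j}\to\C^N$. For $0\le k\le l$ define
\[
\Omega_k=\Lambda^{n_0}(\partial^0\f)\wedge\dots\wedge\Lambda^{n_k}(\partial^k\f),
\]
where the wedge is taken in $\Lambda^\bullet\C^N$. This is a local holomorphic section of
\[
E_k\otimes\Lambda^{N_k}\C^N,\qquad E_k=\bigotimes_{j\le k}\Lambda^{n_j}\bigl((T^*M)^{\otimes j}\bigr).
\]
On $M\setminus Z$, reducing $\partial^j\f$ modulo $F_{j-1}$ gives a surjection
\[
P_j\colon(T^{1,0}M)^{\otimes j}\to F_j/F_{j-1}
\]
which is independent of the coordinates. Under the natural isometry between $\Lambda^{N_k}F_k$ and $\bigotimes_{j\le k}\Lambda^{n_j}(F_j/F_{j-1})$, we have
\begin{equation}\label{product}
\Omega_k=\Lambda^{n_0}P_0\otimes\dots\otimes\Lambda^{n_k}P_k .
\end{equation}
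By continuity, $\Omega_k$ is independent of the coordinates on all of $M$. It is thus a global holomorphic section, and it has no zeros outside $Z$. If $\dim F_k(x)<N_k$, then $\Omega_k(x)=0$ and hence $\Omega_l(x)=0$. So the zero set of $\Omega_l$ is exactly $Z$.

\begin{proposition}\label{wronsk}
Suppose that $\Rc\ge0$, $d_g(q,\cdot)|T|\le\Lambda$ and $|\f|\le1$ on $B(q,R)$. Let $\varepsilon>0$ and $m=m_l+\varepsilon\sum_{k<l}m_k$. Then, at $q$,
\[
|\Omega_l|^2\prod_{k<l}|\Omega_k|^{2\varepsilon}\le\Bigl(\frac{C_n\,m\,(1+\Lambda)}{\varepsilon R^2}\Bigr)^m .
\]
\end{proposition}

\begin{proof}
We work on $B(q,R)\setminus Z$. Let
\[
S_k\colon T^{1,0}M\otimes F_k\to\C^N/F_k,\qquad S_k(X,\xi)=X\xi\bmod F_k,
\]
be the second fundamental form of $F_k$. Put $U_k=\log|\Omega_k|^2$ and $\mathcal S=\sum_{k<l}|S_k|^2$.

Locally, let $\xi_k$ be the wedge product of a holomorphic frame of $F_k$. Then $\Omega_k=s_k\otimes\xi_k$, where $s_k$ is a nowhere vanishing holomorphic section of $E_k$. Since $E_k$ is a parallel summand of a tensor power of $T^*M$, \eqref{bochner} gives $\Box\log|s_k|^2\ge0$. In a unitary frame $\{e_i\}$,
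\[
\Box\log|\xi_k|^2=\sum_i\frac{|(e_i\xi_k)^\perp|^2}{|\xi_k|^2}=|S_k|^2,
\]
where $\perp$ denotes the component orthogonal to $\xi_k$. Therefore
\begin{equation}\label{plucker}
\Box U_k\ge|S_k|^2\qquad(0\le k\le l).
\end{equation}

Derivatives of sections of $F_{k-1}$ lie in $F_k$, so $S_k(X,\cdot)$ descends to $F_k/F_{k-1}$. Moreover, $P_{k+1}(X,\cdot)=S_k(X,P_k(\cdot))$. Thus $|P_{k+1}|\le|S_k||P_k|$. As $|P_0|=|\f|\le1$, we obtain $|P_j|^2\le\mathcal S^j$ for $j\le l$. Now \eqref{product} and the bound $|\Lambda^{n_j}P_j|\le|P_j|^{n_j}$ give
\begin{equation}\label{upper}
U_k\le m_k\log\mathcal S\qquad(0\le k\le l).
\end{equation}
Let $U=U_l+\varepsilon\sum_{k<l}U_k$. By \eqref{plucker} and \eqref{upper},
\[
\Box U\ge\varepsilon\mathcal S\ge\varepsilon e^{U/m}.
\]
The function $v=(\varepsilon/m)e^{U/m}$ extends continuously by zero across $Z$. It satisfies $\Box\log v\ge v$ where it is positive. Lemma \ref{ball} completes the proof.
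\end{proof}

\subsection{Dimension estimates}

\begin{proof}[Proof of Theorem \ref{sum}]
The case $N=1$ is trivial, so let $N\ge2$. The hypotheses do not depend on the base point, and we choose $p\notin Z$. Put $\bar d=d_1+\dots+d_N$. There is $c\in(0,1]$ such that, for all $R\ge1$, the map
\[
\f^R=c\,(R^{-d_1}f_1,\dots,R^{-d_N}f_N)
\]
satisfies $|\f^R|\le1$ on $B(p,R)$. It differs from $\f$ by an invertible diagonal matrix, so it has the same $Z$, $l$ and $n_k$. On every exterior power of $\C^N$, the diagonal entries of this matrix are at least $c^NR^{-\bar d}$. The sections associated with $\f^R$ therefore satisfy
\[
|\Omega_k^R|(p)\ge c^NR^{-\bar d}|\Omega_k|(p)>0 .
\]
On $B(p,R)$ we may take $\Lambda=C_1R^{1+\delta}$. For fixed $\varepsilon$, Proposition \ref{wronsk} then gives
\[
R^{-2(1+l\varepsilon)\bar d}\le C_2R^{-(1-\delta)m}
\]
with $C_2$ independent of $R$. Letting $R\to\infty$ and then $\varepsilon\to0$, we get $2\bar d\ge(1-\delta)m_l$. The theorem follows from \eqref{count}.
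\end{proof}

\begin{proof}[Proof of Corollary \ref{dim}]
Write $h(d)=\dim\cO_d(M,g)$. The mean degree of the $\binom{n+k}n$ monomials of degree at most $k$ is $\frac{nk}{n+1}$. If $h(d)>\binom{n+k}n$, then \eqref{sumeq} with $N=\binom{n+k}n+1$ gives $\gamma d>\frac{nk}{n+1}$. This proves the first bound.

Suppose next that $h(t)\ge ct^n$ for all $t\ge t_0$, where $c>0$. We can then choose linearly independent $f_j\in\cO_{d_j}(M,g)$, $j\ge1$, with $d_j=\max\{t_0,(j/c)^{1/n}\}$. Since $\beta_j\sim(n!\,j)^{1/n}$, letting $N\to\infty$ in \eqref{sumeq} gives $c\le\gamma^n/n!$. Thus
\begin{equation}\label{liminf}
\liminf_{t\to\infty}t^{-n}h(t)\le\gamma^n/n!\,.
\end{equation}

Let $n'$ be the largest dimension spanned at a point by differentials of holomorphic functions of polynomial growth. If $n'<n$, then on some coordinate chart all these functions depend only on the first $n'$ coordinates. In that case \eqref{count} holds with the monomials in $n'$ variables, and so $h(d)=O(d^{n'})=o(d^n)$.

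If $n'=n$, choose $z_1,\dots,z_n\in\cO_{d_0}(M,g)$, for some $d_0>0$, which are local coordinates centered at some point. As in \cite{Okounkov}, assign to each nonzero function the smallest exponent of its Taylor series in the graded lexicographic order. The space $\cO_d(M,g)$ has a basis $\{\varphi_j\}$ with distinct exponents $\alpha_j$. For an integer $k\ge1$, the functions
\[
\varphi_j^kz^\nu,\qquad \nu\in\{0,\dots,k-1\}^n,
\]
have distinct exponents $k\alpha_j+\nu$, so they are linearly independent. Hence $h(k(d+nd_0))\ge k^nh(d)$. Since $h$ is nondecreasing, \eqref{liminf} yields $h(d)\le\gamma^n(d+nd_0)^n/n!$. The second bound follows.
\end{proof}

\section{Examples}\label{S5}

It suffices to construct Example \ref{sharp} for $n=3$, since we can then take the product with $\C^{n-3}$. It also suffices to obtain the torsion bounds up to a constant factor. Such a factor is removed by multiplying $g$ by a large constant.

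\subsection{A family of diagonal metrics}

Let $h$ be a smooth, positive, nonincreasing function on $[Y_0,\infty)$ with
\begin{equation}\label{h}
|(\log h)'|\le\tfrac14,\qquad|(\log h)''|\le\tfrac14,\qquad\int_{Y_0}^\infty h\,dY=\infty .
\end{equation}
For $z\in\C^2$ put
\[
\tau=\frac1{1+|z|^2},\qquad Y=Y_0-\log\tau,\qquad H=\tau h(Y)^2,\qquad s=\int_{Y_0}^Yh .
\]
Given a smooth function $F=F(Y,w)$, consider on $\C^2\times\C$ or $\C^2\times\D$ the metric
\begin{equation}\label{metric}
\omega=\sqrt{-1}\,H\,(dz_1\wedge d\bar z_1+dz_2\wedge d\bar z_2)+\sqrt{-1}\,e^{F}dw\wedge d\bar w .
\end{equation}
Then $|\nabla w|^2=e^{-F}$. The base point is the origin. We compute $h^2\Box Y=1+\tau$ and $h^2|\partial Y|^2=1-\tau$. Thus, on functions of $(Y,w)$,
\[
\cL:=h^2\Box=(1+\tau)\partial_Y+(1-\tau)\partial_Y^2+V\partial_w\partial_{\bar w},\qquad V=h^2e^{-F}.
\]

\begin{lemma}\label{model}
The metric \eqref{metric} has the following properties.
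\begin{enumerate}
\item If $\cL F<0$, then $\Rc>0$.
\item $|T|\le C(1+|F_Y|)/h$.
\item $s\le2r$ everywhere, and $r\le C(1+s)$ on $\{w=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tangent bundle is an orthogonal sum of three holomorphic line bundles. Hence $\Rc$ has eigenvalues $-\Box\log H$, $-\Box\log H$ and $-\Box F$. Since $\log H=2\log h-Y+Y_0$, \eqref{h} gives $\cL\log H\le-(1+\tau)+\frac12(1-\tau)<0$. This proves (1).

The derivative $F_w$ does not occur in $\partial\omega$. So $|T|\le C(|\partial\log H|+|F_Y||\partial Y|)$, which gives (2). Finally, $|\partial s|\le1$, and the segment from the origin to $(z,0)$ has length $\int_{Y_0}^Yh\,(2-2\tau)^{-1/2}dY\le C(1+s)$. This gives (3).
\end{proof}

By (3), $Y$ is bounded on every curve of finite length. So \eqref{metric} is complete if, on each set $\{Y\le Y_1\}$, the form $e^F|dw|^2$ dominates a complete metric in $w$.

\subsection{Construction of Example \ref{sharp}(3), and of (1) for $d=0$}

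Extend $\mu$ to be constant on $(-\infty,0]$. Let $\zeta\ge0$ be smooth, supported in $[0,1]$ and of integral one. For small $\epsilon>0$ put
\[
\chi(s)=\epsilon\int\frac{\zeta(t)\,dt}{\mu((s-t)/2)} .
\]
This function is smooth, nonincreasing and integrable on $[0,\infty)$. It satisfies $\chi(s)\ge\epsilon/\mu(s/2)$ and $|\chi|+|\chi'|+|\chi''|\le C\epsilon$. Solve $ds/dY=\chi(s)$ with $s(Y_0)=0$, and set $h=\chi(s)$. Then $(\log h)'=\chi'$, $(\log h)''=\chi\chi''$ and $s\to\infty$. So \eqref{h} holds when $\epsilon$ is small. On $\C^2\times\D$ take
\[
F=\log(8I)-2\log(1-|w|^2),\qquad I(Y)=\int_Y^\infty h^2\,dY=\int_s^\infty \chi<\infty .
\]
The resulting metric is complete. We have
\[
F_Y=-\frac{h^2}I,\qquad F_{YY}\le-2(\log h)'\frac{h^2}I\le\frac{h^2}{2I},\qquad VF_{w\bar w}=\frac{h^2}{4I}.
\]
Hence $\cL F<0$. The bound $(\log h)'\ge-\frac14$ gives $I\ge2h^2$, so $F_Y$ is bounded. By Lemma \ref{model}, $\Rc>0$ and $|T|\le C\mu(s/2)\le C\mu(r)$. This proves (3).

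If $\mu=(1+r)^\delta$ with $\delta>1$, then on $\{w=0\}$ the function $|\nabla w|^2=1/(8I)$ is comparable to $(1+r)^{\delta-1}$. This is (1) for $d=0$.

\subsection{Construction of Example \ref{sharp}(1) for $d>0$, and of (2)}

We work on $\C^3$ with
\[
h=Y^{-a},\qquad a=\frac\delta{1+\delta},
\]
and $Y_0$ large. Then \eqref{h} holds. By Lemma \ref{model}(3), $Y\le C(1+r)^{1+\delta}$, and these two quantities are comparable on $\{w=0\}$. We choose three functions $\sigma,\lambda,S$ of $Y$ as follows.
\begin{itemize}
\item For (1), let
\[
\sigma=Y^{\frac{2d}{1+\delta}},\qquad\lambda=e^{-2},\qquad S=-\frac{2d-1+\delta}{1+\delta}\log Y .
\]
\item For (2), let $\sigma=Y^{1-2a}$ if $\delta<1$ and $\sigma=\log Y$ if $\delta=1$. In both cases let
\[
\lambda=(\log\sigma)^{-2},\qquad S=(\log\sigma)^{-1}.
\]
\end{itemize}
Put $\nu=\sigma'/\sigma$. Until the end of Step 2, the positive constants $c$ and $C$ depend only on $\delta$ and $d$. For $Y_0$ large, differentiation shows that in all cases
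\begin{gather}
0<\nu\le C/Y,\qquad|\nu'|\le C\nu/Y,\qquad h^2e^{-S}\le C\nu\sigma,\label{p1}\\
c\lambda\nu\le-S'\le C/Y,\qquad|S''|\le C|S'|/Y,\label{p2}\\
\max\{\sigma^{-1},Y^{-1}\}\le\lambda\le e^{-2},\quad0\le-(\log\lambda)'\le\nu,\quad|(\log\lambda)''|\le C|(\log\lambda)'|/Y.\label{p3}
\end{gather}
Let $\kappa=1/(8k)$ if $\sigma=Y^k$, and $\kappa=2$ if $\sigma=\log Y$. Then
\begin{equation}\label{p4}
(\log Y)^2\le\sigma^\kappa\le Y^{1/8}.
\end{equation}

\smallskip\noindent\textbf{Step 1: Definition of $F$.}
Set
\[
x=\frac{|w|^2}\sigma,\qquad\ell=x+\log\lambda,\qquad W=2+(1+|w|^2)^\kappa .
\]
On $\{\ell<0\}$ let $\Psi=e^\ell/(1-e^\ell)$. Its derivatives with respect to $\ell$ satisfy $\Psi'=\Psi(1+\Psi)$ and $\Psi''=\Psi'(1+2\Psi)$.

Fix a smooth concave function $\theta$ with $\theta(t)=t$ for $t\le-1$ and $\theta(t)=0$ for $t\ge1$. Then $0\le\theta'\le1$ and $\theta(t)\ge\min\{t,0\}-1$. Define
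\[
\Theta=\begin{cases}W+\theta(\Psi-W)&\text{if }\ell<0,\\ W&\text{if }\ell\ge0,\end{cases}
\qquad\qquad F=b+S+\Theta,
\]
where $b$ is a large constant. The function $\Theta$ is smooth because $\Psi\to\infty$ as $\ell\to0^-$. Since $\Theta\ge-1$, the metric is complete.

Write $\theta'$ for $\theta'(\Psi-W)$, extended by zero to $\{\ell\ge0\}$. The concavity of $\theta$ and \eqref{p1} give
\begin{equation}\label{conc}
\cL\Theta\le\theta'\cL\Psi+(1-\theta')\cL W,\qquad V\le Ce^{-b}\nu\sigma e^{-\Theta}.
\end{equation}

\smallskip\noindent\textbf{Step 2: Curvature and torsion.}
First consider a point where $\theta'>0$. There $\ell<0$ and $\Psi\le W+1$, so $\Theta\ge\Psi-2$. By \eqref{p3}, $x<\log(1/\lambda)\le\min\{\sigma,\log Y\}$. In particular $|w|^2\le\sigma^2$, and \eqref{p4} gives $\Psi\le CY^{1/4}$. From $\ell_Y=-\nu x+(\log\lambda)'$, \eqref{p1} and \eqref{p3}, we obtain
\begin{equation}\label{ell}
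\nu x\le-\ell_Y\le C\frac{\log Y}Y,\qquad|\ell_{YY}|\le C\frac{|\ell_Y|}Y .
\end{equation}
The chain rule gives
\[
\frac{\cL\Psi}{\Psi'}=(1+\tau)\ell_Y+(1-\tau)\bigl(\ell_{YY}+(1+2\Psi)\ell_Y^2\bigr)+\frac V\sigma\bigl(1+(1+2\Psi)x\bigr).
\]
For $Y_0$ large, the first two terms add up to at most $\frac12\ell_Y\le-\frac12\nu x$. Since $(1+2\Psi)e^{-\Psi}$ is bounded, \eqref{conc} shows that the last term is at most $Ce^{-b}\nu(1+x)$. Choose $b$ so that $Ce^{-b}\le\frac14$. Then
\[
\cL\Psi\le\Psi'\nu\bigl(Ce^{-b}-x/4\bigr).
\]
The right side is nonpositive if $x\ge1$. If $x\le1$, then $e^\ell\le e\lambda\le e^{-1}$, and so $\Psi'\le C\lambda$. In either case $\cL\Psi\le Ce^{-b}\lambda\nu$.

Next consider a point where $\theta'<1$. Either $\ell\ge0$ or $\Psi\ge W-1\ge2$. In both cases $\Theta\ge W-2$ and $e^\ell\ge\frac23$. Since $\lambda\le e^{-2}$, we get $x\ge1$, that is, $|w|^2\ge\sigma$. Using $e^{-W}|W_{w\bar w}|\le C|w|^{-4}$ and \eqref{p3}, we find
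\[
\cL W=VW_{w\bar w}\le Ce^{-b}\nu\sigma|w|^{-4}\le Ce^{-b}\nu/\sigma\le Ce^{-b}\lambda\nu .
\]

By \eqref{p2}, $\cL S\le-\frac c2\lambda\nu$ for $Y_0$ large. Combining these estimates with \eqref{conc} gives
\[
\cL F\le\Bigl(Ce^{-b}-\frac c2\Bigr)\lambda\nu<0
\]
for $b$ large. Hence $\Rc>0$. Moreover, \eqref{p2} and \eqref{ell} give
\[
|F_Y|\le|S'|+\theta'\Psi'|\ell_Y|\le CY^{-1}+CY^{-1/2}\log Y\le C .
\]
By Lemma \ref{model}(2), $|T|\le CY^a$, which is $O((1+r)^\delta)$.

\smallskip\noindent\textbf{Step 3: The growth of $w$ and of its gradient.}
Let $\psi=\sigma\log(1/\lambda)$. This is an increasing function of $Y$ with $\psi\ge\sigma$. Consider a curve starting at the origin and of length at most $L$, where $L$ is large. Along it, $Y\le Y_L:=C_1L^{1+\delta}$.

On the part of the curve where $|w|^2\ge\psi(Y_L)$, we have $\ell\ge0$. There \eqref{p4} gives
\[
F=b+S+W\ge(\log Y_L)^2-C\log Y_L\ge2\log L .
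\]
So the total variation of $|w|$ on this part is at most $1$. It follows that
\[
|w|\le\sqrt{\psi(Y_L)}+1\qquad\text{on }B(0,L).
\]
In case (1), $\psi(Y_L)=O(L^{2d})$, so $w\in\cO_d(\C^3,g)$. In case (2), $\sigma(Y_L)$ is comparable to $\Phi(L)$ and $\psi=2\sigma\log\log\sigma$. Hence $|w|^2=O(\Phi\log\log\Phi)$.

Finally, on $\{w=0\}$ we have $W=3$ and $0<\Psi<1$, so $0<\Theta<1$. There $|\nabla w|^2=e^{-F}$ is comparable to $e^{-S}$. In case (1), this is comparable to $(1+r)^{2d-1+\delta}$. The construction of Example \ref{sharp} is complete.

\end{document}
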